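\documentclass[a4paper]{amsart}
\usepackage{amssymb,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\MULL{\mu\mathsf{LL}}
\newcommand\Nat{\mathbb N}
\newcommand\To{\Rightarrow}
\newcommand\Tag{\operatorname{\mathsf{tag}}}
\newcommand\Out{\operatorname{\mathsf{out}}}
\newcommand\In{\operatorname{\mathsf{in}}}
\newcommand\Test{\mathsf{test}}
\newcommand\Patch{\mathsf{patch}}
\newcommand\Prog{\mathsf{prog}}
\newcommand\Tab{\mathsf{tab}}
\newcommand\True{\mathsf{tt}}
\newcommand\False{\mathsf{ff}}
\newcommand\Bool{\mathsf{bool}}
\newcommand\Step[1]{{\sharp#1}}
\newcommand\Sem[1]{\llbracket#1\rrbracket}
\newcommand\cC{\mathcal C}
\newcommand\cP{\mathcal P}

\begin{document}
\title[Totality, productivity and definability]{On totality,
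productivity and definability in Linear Logic with least and greatest
fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Totality in coherence spaces is a sound semantics for the least and
greatest fixed points of Linear Logic. We prove that its extensional
form is also complete at all functional types, with arbitrary nesting
of fixed points and without any strict positivity assumption. A
recursive program is total in the model if and only if it is
productive. Every total clique is extensionally equal to a program. The
resulting total objects are the same in all extensional continuous
models. The last two results extend Normann's solution of the
Cook--Berger problem, and Longley's ubiquity theorem for such models,
from simple types to inductive and coinductive types.
\end{abstract}
\maketitle

\section{Introduction}

Adding least and greatest fixed points of formulas to Linear Logic
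gives a system, $\MULL$, which can be read as a programming language
with inductive and coinductive data~\cite{Baelde}. Its non-wellfounded
pre-proofs~\cite{BDS} are arbitrary recursive programs. A basic problem
is to recognise those which are \emph{productive}: given well-behaved
arguments, they deliver each constructor of their result in finite time
and respect the well-foundedness required by inductive types. Validity
criteria based on threads~\cite{BDS,BDKS} give sufficient conditions.

Ehrhard and Jafar-Rahmani~\cite{EJ} approached the subject
denotationally. They interpret $\MULL$ in coherence spaces, where the
two fixed points have the same carrier, and separate them by a notion
of \emph{totality}. Every finitary proof denotes a total clique. The
corresponding result for valid non-wellfounded proofs was later
obtained in a relational variant of the model~\cite{EJS}. These are
soundness theorems. The conclusion of~\cite{EJ} asks how totality is
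related to productivity, and this leads to two converse questions. Is
every productive program total? Is every total object a program?

For simple types and Scott domains, the second question is the
Cook--Berger problem, solved by Normann~\cite{Normann}.
Longley~\cite{Longley} then showed that the total objects of simple
types are the same in a wide class of models. Both proofs go by
induction on the level of a type. A type such as
$\mu\zeta\,((\zeta\To\iota)\To\iota)$ has no finite level, and its
totality is defined by a transfinite iteration.

We answer both questions for all \emph{functional} formulas of $\MULL$,
those which come from Girard's call-by-name translation. One adjustment
is necessary. The totality of~\cite{EJ} is a unary predicate, and it
accepts cliques which distinguish two implementations of the same
function. For that notion both answers are negative
(Section~\ref{sec:unary}). We therefore use the binary form of
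totality, a partial equivalence relation built by the same least and
greatest fixed point recipe. For every closed functional type we prove
the following.
\begin{enumerate}
\item A program is total in coherence spaces if and only if it is
  productive. Two such programs are equivalent in the model if and only
  if they are operationally equivalent (Theorem~\ref{th:productive}).
\item There is one finite program, that is, one circular pre-proof,
  which yields every total clique up to equivalence when it is given a
  suitable function $\Nat\to\Nat$. That function can be chosen
  computable when the clique is recursively enumerable
  (Theorem~\ref{th:definability}).
\item The total objects modulo equivalence do not depend on the
  extensional continuous model in which they are computed
  (Theorem~\ref{th:independence}).
\end{enumerate}
We make no claim about formulas outside the functional fragment. The
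pre-proofs in~(2) are productive but need not satisfy a thread
criterion.

\subsubsection*{Contents}
Section~\ref{sec:types} presents types, programs and models.
Section~\ref{sec:totality} defines totality and proves a transfer lemma
which replaces induction on type levels. Section~\ref{sec:tables}
associates a table with each total point and constructs a program which
reads tables. Section~\ref{sec:definability} proves~(2) and~(3).
Section~\ref{sec:coherence} proves~(1), using a compactness property of
coherence spaces. Section~\ref{sec:examples} gives examples and treats
Scott domains.

\subsubsection*{Related work}
The recursion of Section~\ref{sec:reading}, in which each entry of a
table is tested on arguments that call the remaining entries, is
Normann's idea~\cite{Normann}. Running it inside models other than
Scott domains is Longley's~\cite{Longley}; at simple types his theorem
covers more models than ours. See~\cite{LN} for an account of both. The
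programs of Section~\ref{sec:dense} follow Kreisel's density
theorem~\cite{Kreisel,Berger}. Plotkin~\cite{Plotkin} compared
operational and denotational totality for PCF. Kristiansen and
Normann~\cite{KN} studied positive inductive types in coherence spaces
with totality and proved density for a subhierarchy.
Clairambault~\cite{Clairambault} gave a game semantics of interleaved
fixed points, based on winning conditions. Curzi and Das~\cite{CD}
determined the first-order functions represented by valid circular
proofs, and Curzi and Leigh~\cite{CL} gave reducibility arguments for
non-wellfounded proofs without exponentials. To our knowledge, (2)
and~(3) were not known for general positive fixed points, and we know
of no earlier proof of~(1) for coherence spaces.

\begin{rem}
We write $\vec a$ for a tuple. Relations and operations are extended to
tuples componentwise. We often identify a program with its denotation,
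and a list with the set of its members.
\end{rem}

\section{Functional types and their models}\label{sec:types}

\subsection{Types and programs}
Types are given by
\[
\sigma,\tau::=\zeta\mid\iota\mid\sigma\To\tau
\mid\sigma_1\mathbin\&\cdots\mathbin\&\sigma_n
\mid\sigma_1+\cdots+\sigma_n\mid\mu\zeta\,\sigma\mid\nu\zeta\,\sigma
\qquad(n\geq0).
\]
In a fixed point, each occurrence of $\zeta$ in $\sigma$ must be on the
left of an even number of arrows. We write $\top$ for the empty
product. The type $\iota$ of strict integers is treated throughout as a
sum of countably many copies of $\top$.

\emph{Programs} are the terms of the call-by-name $\lambda$-calculus
over these types. It has tuples and projections $\pi_i$, folding and
unfolding, numerals with successor and predecessor, a conditional at
every type, and a recursion operator $\mathsf{fix}$. For sums it has
injections $\In_i$ and destructors $\Tag$ and $\Out_i$, with
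\[
\Tag(\In_i t)\to i,\qquad \Out_i(\In_i t)\to t,
\]
while $\Out_j(\In_it)$ diverges for $j\neq i$. There is also an
\emph{oracle} of type $\iota\To\iota$ for each function $\Nat\to\Nat$.
A program without oracles is \emph{finite}. Reduction is weak head
reduction.

A type is read as a formula of $\MULL$ by translating $\sigma\To\tau$
as ${!\sigma}\multimap\tau$, a sum as
${!\sigma_1}\oplus\cdots\oplus{!\sigma_n}$, and $\iota$ as
$\mu\zeta\,(1\oplus\zeta)$. Girard's translation sends programs to
pre-proofs, with $\Tag$ given by weakening, $\Out_i$ by dereliction and
$\mathsf{fix}$ by a cycle. Finite programs become circular pre-proofs.
We work with programs from now on.

\subsection{Models and frames}
\begin{defi}
A \emph{model} gives a pointed cpo $M_\sigma$ for each closed type,
subject to the following conditions.
\begin{itemize}
\item $M_\iota$ is the flat domain of integers, products are cartesian
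  products, and a fixed point has the same cpo as its unfolding.
\item $M_{\sigma\To\tau}$ is a set of continuous functions, ordered so
  that application is continuous. The order need not be pointwise.
\item Each program denotes a continuous function of its free variables.
  The reduction rules are valid, $\mathsf{fix}$ takes least fixed
  points, and eliminations and conditionals are strict in their
  principal argument.
\end{itemize}
A \emph{frame} is a class of points of a model which is closed under
application and contains the denotations of all closed programs.
\end{defi}

Coherence spaces, with the fixed points of~\cite[Section~3]{EJ}, form a
model: points are cliques, and $M_{\sigma\To\tau}$ consists of the
stable functions. Scott domains and hypercoherences are other examples.
We write $\cC$ for the frame of all cliques and $\cP$ for the frame of
cliques denoted by programs.

We use the standard adequacy of coherence spaces: a closed program of
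type $\iota$ reduces to $n$ if and only if it denotes $n$. It is proved
by the usual logical relation; see~\cite{Pitts} for the method with
recursive types.

\section{Extensional totality}\label{sec:totality}

\subsection{Definition}
Fix a frame. A type, together with closed types and binary relations
for its free variables, denotes a binary relation on the points of the
frame:
\begin{align*}
x\sim_{\sigma\To\tau}x'&\iff xa\sim_\tau x'a'
  \text{ whenever }a\sim_\sigma a',\\
x\sim_{\sigma_1\&\cdots\&\sigma_n}x'&\iff
  \pi_ix\sim_{\sigma_i}\pi_ix'\text{ for all }i,\\
x\sim_{\sigma_1+\cdots+\sigma_n}x'&\iff
  \Tag x=\Tag x'=i\in\Nat\text{ and }\Out_ix\sim_{\sigma_i}\Out_ix'.
\end{align*}
The types $\mu\zeta\,\sigma$ and $\nu\zeta\,\sigma$ denote the least
and the greatest fixed point of the monotone operator given by
$\sigma$. These clauses preserve partial equivalence relations, and so
do unions and intersections of chains. Hence $\sim_\sigma$ is a partial
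equivalence relation for closed $\sigma$. It coincides at a fixed point
and at its unfolding. A point $x$ is \emph{total} if $x\sim x$.

The same clauses define a relation $\approx$ on closed programs, if
$\Tag t=i$ is read as ``$\Tag t$ reduces to $i$''. This definition is
purely operational. A program $t$ is \emph{productive} if $t\approx t$.
By adequacy and induction on types and approximants,
\begin{equation}\label{eq:op}
t\approx t'\iff\Sem t\sim\Sem{t'}\text{ in the frame }\cP.
\end{equation}

\begin{lem}\label{lem:default}
Whether a closed type $\sigma$ has a total point does not depend on the
frame. If it has one, we call it \emph{inhabited}, and there is a
finite program $\delta_\sigma$ which is total in every frame.
\end{lem}
\begin{proof}
Give types truth values: $\iota$ is true; $+,\&,\To$ are disjunction,
conjunction and implication; $\mu\zeta\,\sigma$ is $\sigma$ with
$\zeta$ false; $\nu\zeta\,\sigma$ is $\sigma$ with $\zeta$ true.
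Suppose each false variable denotes the empty relation and each true
variable $\zeta$ denotes a relation containing some
$(z_\zeta,z_\zeta)$. We show by induction that a false type denotes the
empty relation, and that a true type has a finite program, with
parameters $z_\zeta$, which is related to itself.

Variables, sums and products are immediate. For $\sigma\To\tau$, take
$\lambda a.\delta_\tau$ if $\tau$ is true, and any program if $\sigma$
is false. If $\sigma$ is true and $\tau$ is false, the relation is
empty. For $\mu\zeta\,\sigma$, let $\zeta$ be false. Either the empty
relation is a fixed point or $\delta_\sigma$ is total in the first
approximant. For $\nu\zeta\,\sigma$, let $\zeta$ be true. If $\sigma$
is false, the image of the full relation is empty. Otherwise put
$\delta=\mathsf{fix}(\lambda z_\zeta.\delta_\sigma)$; then
$\{(\delta,\delta)\}$ is a post-fixed point.
\end{proof}

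\subsection{Paths}
A \emph{path} from a closed type is a finite or infinite sequence of
steps. The step $@$ goes from $\sigma\To\tau$ to $\tau$, the step
$\pi_i$ from a product to its $i$-th factor, the \emph{tag step}
$\Step i$ from a sum to its $i$-th summand, and the step $\downarrow$
from a fixed point to its unfolding. \emph{Arguments} for a path
consist of one point $a_l$ for each step $@$, of the type on the left
of that arrow. We keep the notation $\vec a$ for the arguments of a
prefix.

For finite $q$, let $x\cdot q(\vec a)$ be the result of applying the
corresponding eliminations to $x$. The Boolean program
$\Test_q(x,\vec a)$ walks along $q$ and evaluates the current tag at
each step $\Step i$. It returns $\False$ at the first tag different
from $i$, and $\True$ if it reaches the end. If $x\sim x'$ and
$\vec a\sim\vec a'$, then $\Test_q(x,\vec a)$ and $\Test_q(x',\vec a')$
are defined and equal. If they are true, then
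$x\cdot q(\vec a)\sim x'\cdot q(\vec a')$.

\subsection{Transfer of totality}
We recall the evaluation game of fixed point logic, specialised to
$\sim$. A position consists of a subformula occurrence of a given
closed type, a pair $(x,x')$ of points, and a player called the
\emph{claimant}.
\begin{itemize}
\item At a sum, the claimant loses unless $\Tag x=\Tag x'=i\in\Nat$.
  Otherwise play moves to $(\Out_ix,\Out_ix')$.
\item At a product, the other player chooses a factor, and loses if
  there is none.
\item At an arrow, the other player chooses a pair $(a,a')$. The
  claimant may \emph{accept}, and play moves to $(xa,x'a')$. He may
  instead \emph{object}, and play moves to $(a,a')$ with the other
  player as claimant.
\item At a fixed point or at its variable, play moves to the body.
\end{itemize}
An infinite play is decided by the outermost variable visited
infinitely often. The claimant at that variable wins if it is bound by
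$\nu$ and loses if it is bound by $\mu$. We use the standard theorem on
these games, which holds over arbitrary structures~\cite{EmJ,Graedel}:
\emph{from each position one player has a winning strategy, and it is
the claimant exactly when the two points are related}.

A \emph{stack} is a path with two tuples of arguments $\vec a,\vec a'$.
A pair $(x,x')$ \emph{follows} it if
$\Test_q(x,\vec a)=\Test_q(x',\vec a')=\True$ for every finite prefix
$q$. The pair \emph{blocks} on a finite stack if it follows it, the
path ends at a sum, and the two tags reached there are not one and the
same integer. A stack is \emph{critical} for the pair if it is infinite
and followed, or finite and blocked on.

Fix two frames, possibly equal. The relations below connect points of
the same type, each taken in a specified one of these frames. The two
points of a pair always lie in the same frame.

\begin{defi}\label{def:sim}
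A relation $R$ between pairs is a \emph{simulation} if the following
holds whenever $(x,x')\mathrel R(y,y')$. Given a critical stack for
$(y,y')$ with arguments $\vec G\sim\vec G'$, some prefix of its path
(possibly all of it) carries a critical stack for $(x,x')$ whose
arguments satisfy $(G_l,G'_l)\mathrel R(F_l,F'_l)$.
\end{defi}

Note that the direction of $R$ is reversed on arguments, and that
$\vec F,\vec F'$ may depend on the whole stack.

\begin{rem}\label{rem:check}
It is enough to choose related $\vec F,\vec F'$ so that, whenever
$(x,x')$ follows a prefix and reaches a common tag $i$ there, so does
$(y,y')$. The path then continues with $\Step i$. Thus $(x,x')$ either
blocks on a prefix or follows the whole path, which is then infinite.
\end{rem}

\begin{lem}[Transfer]\label{lem:transfer}
If $R$ is a simulation, $(x,x')\mathrel R(y,y')$ and $x\sim x'$, then
$y\sim y'$.
\end{lem}
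\begin{proof}
Suppose $y\not\sim y'$. In each of the two games, call the player who
has a winning strategy its \emph{owner}, and fix such a strategy. We
play against both owners, in rounds. At the start of a round both plays
are at the same occurrence. One owner is the claimant and defends his
pair, the other owner attacks his pair, and the defended pair is
$R$-related to the attacked one. This holds initially.

Let the attacker play while we always accept. Since he wins, this
produces a critical stack for the attacked pair. Its arguments satisfy
$G_l\sim G'_l$, because he also wins if we object, and he is then the
claimant.

Take the stack supplied by the simulation and play it against the
defender. If he never objects, he either blocks or produces an infinite
play with the same occurrences as the attacker's winning play. In both
cases he loses. So he objects to some first pair $(F_l,F'_l)$. We cut
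the other play back to the corresponding position and object to
$(G_l,G'_l)$. The former attacker now defends $(G_l,G'_l)$, and the
former defender attacks $(F_l,F'_l)$. These pairs are $R$-related, so a
new round begins.

In the limit we obtain two infinite plays, each consistent with its
owner's strategy, which visit the same occurrences. At each position
exactly one owner is the claimant. Hence exactly one owner wins, a
contradiction.
\end{proof}

We shall mostly use a stepwise form. Let $\preceq$ be the greatest
relation between points such that $x\preceq y$ implies:
\begin{itemize}
\item at a fixed point, $x\preceq y$ at its unfolding;
\item at a product, $\pi_ix\preceq\pi_iy$ for all $i$;
\item at a sum, if $\Tag x=i$ then $\Tag y=i$ and
  $\Out_ix\preceq\Out_iy$;
\item at an arrow, for each total $G$ in the frame of $y$ there is $F$
  in the frame of $x$ with $G\preceq F$ and $xF\preceq yG$.
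\end{itemize}

\begin{cor}\label{cor:transfer}
If $x\preceq y$, $x'\preceq y'$ and $x\sim x'$, then $y\sim y'$. The
relation $\preceq$ is reflexive and transitive. In particular, if $x$
is total and $x\preceq y$ within one frame, then $x\sim y$.
\end{cor}
\begin{proof}
Choosing the $F_l,F'_l$ successively shows, as in
Remark~\ref{rem:check}, that componentwise $\preceq$ is a simulation.
The identity satisfies the four clauses. So does the composite of
$\preceq$ with itself. Indeed, let $x\preceq y\preceq z$ be of arrow
type and let $G$ be total. Choose $F$ with $G\preceq F$ and
$yF\preceq zG$. By the first assertion $F$ is total, so there is $E$
with $F\preceq E$ and $xE\preceq yF$. The other clauses are immediate.
For the last assertion use $x\preceq x$.
\end{proof}

\section{Tables}\label{sec:tables}

\subsection{Tokens}
A path is \emph{live} if all the types it visits and all its argument
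types are inhabited. We define tokens and their consistency together.
\begin{itemize}
\item A \emph{token} of $\sigma$ is a pair $(q;\vec p)$. Here $q$ is a
  finite live path from $\sigma$ ending with a tag step, and $p_l$ is a
  finite consistent list of tokens of its $l$-th argument type.
\item Tokens $(q;\vec p)$ and $(q';\vec p\,')$ \emph{branch} if $q$ and
  $q'$ begin with $q_0\Step i$ and $q_0\Step j$, where $i\neq j$. They
  \emph{clash} if moreover $p_l\cup p'_l$ is consistent for every
  argument position $l$ of $q_0$.
\item A set or list is \emph{consistent} if no two of its members
  clash.
\end{itemize}
The \emph{height} of a token is one more than the largest height of a
token in its lists. By Lemma~\ref{lem:default}, these notions do not
depend on the frame. Informally, $(q;\vec p)$ says that the test of $q$
succeeds on arguments described by $\vec p$.

\subsection{Total programs from finite lists}\label{sec:dense}
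For each finite consistent set $p$ of tokens of an inhabited type we
define a finite program $d(p)$, by induction on height.

A \emph{probe} for a token $c=(u;\vec s)$ is a tuple $\vec t$ of finite
consistent sets with $s_j\subseteq t_j$. A point $a$ \emph{fails} this
probe if $\Test_u(a,d(\vec t))=\False$. It \emph{refutes} a list if it
fails a probe for some member. A tuple $\vec a$ refutes $\vec p$ if
some $a_l$ refutes $p_l$.

If $c=(u;\vec s)$ and $c'=(u';\vec s\,')$ clash, let $w(c,c')$ be the
probe for $c$ which has $s_j\cup s'_j$ at the positions before the
branching point and $s_j$ afterwards.

Put $d(p)=D(\varepsilon,())$, where $\varepsilon$ is the empty path and
$D(q,\vec a)$ is defined as follows. Let $\tau$ be the type at the end
of $q$, and consider the tokens of $p$ whose paths properly extend $q$.
If there are none, $D(q,\vec a)=\delta_\tau$. Otherwise, at a fixed
point, an arrow or a product, it is respectively
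\[
D(q{\downarrow},\vec a),\qquad\lambda a.D(q@,\vec aa),\qquad
\langle D(q\pi_i,\vec a)\rangle_i .
\]
At a sum, examine each argument position $l$ of $q$ and each clashing
pair $c,c'$ taken from the $l$-th lists of two of these tokens. Discard
the token containing $c$ if $a_l$ fails $w(c,c')$. If all tokens are
discarded, return $\delta_\tau$. Otherwise return
$\In_iD(q\Step i,\vec a)$, where $\Step i$ follows $q$ in the first
remaining token, in some fixed order. Only live paths are reached, so
the required programs $\delta_\tau$ exist.

Say that $x$ \emph{forces} $(q;\vec p)$ if $\Test_q(x,\vec a)=\True$
for all total $\vec a$ which do not refute $\vec p$.

\begin{lem}\label{lem:dense}
In every frame:
\begin{enumerate}
\item $d(p)$ is total;
\item if $c,c'$ clash, every total point fails $w(c,c')$ or $w(c',c)$;
\item $d(p)$ forces every member of $p$.
\end{enumerate}
\end{lem}
\begin{proof}
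(1) By induction on height, the probes used in $D$ have total
arguments. Related tuples $\vec a\sim\vec a'$ therefore discard the
same tokens. Downward induction on the length of $q$ gives
$D(q,\vec a)\sim D(q,\vec a')$.

(2) Both tests are defined. They use the same arguments up to the
branching point and require different tags there, so one is false.

(3) Let $e=(u;\vec p)\in p$, and let $\vec a$ be total and not refute
$\vec p$. At a proper prefix $q$ of $u$ ending at a sum, $e$ is not
discarded. Suppose the first remaining token $e'$ has a different tag
after $q$. Since $e$ and $e'$ do not clash, their $l$-th lists contain
clashing tokens for some position $l$ of $q$. By~(2), one of $e,e'$ is
discarded, a contradiction. So $d(p)$ produces all the tags of $u$.
\end{proof}

\subsection{Reading a list of tokens}\label{sec:reading}
Let $L=(e_1,e_2,\dots)$ be a finite or infinite list of tokens of
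$\sigma$. Blank entries are allowed, so that every set of tokens has an
infinite enumeration. For a point $r$ of type $\sigma$ define
\[
\Patch(L,r)=B(\varepsilon,(),r),\qquad\Prog(L)=\Patch(L,\bot),
\]
where, according to the type at the end of $q$,
\[
B(q,\vec a,r)=
\begin{cases}
B(q{\downarrow},\vec a,r)&\text{at a fixed point,}\\
\lambda a.B(q@,\vec aa,ra)&\text{at an arrow,}\\
\langle B(q\pi_i,\vec a,\pi_ir)\rangle_i&\text{at a product,}\\
\In_iB(q\Step i,\vec a,\Out_ir),\text{ with }i=A_1,&\text{at a sum.}
\end{cases}
\]
The last line is $\bot$ if $A_1=\bot$. The integers $A_n$ depend on
$q,\vec a,r$. If $L$ is finite and $n$ exceeds its length, then
$A_n=\Tag r$. If $e_n$ is blank or its path is not of the form
$q\Step i$, then $A_n=A_{n+1}$. If $e_n=(q\Step i;\vec p)$, then
\begin{equation}\label{eq:guard}
A_n=\text{if }\bigwedge_{l,\ c=(u;\vec s)\in p_l}
\Test_u\bigl(a_l,\Patch(\vec s,\vec z_{l,c})\bigr)
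\text{ then }i\text{ else }A_{n+1}.
\end{equation}
We call the conjunction the \emph{guard}. Each point of $\vec z_{l,c}$
is computed as follows.
\begin{itemize}
\item Evaluate $A_{n+1}$. If its value is $i$, then
  $\vec z_{l,c}=d(\vec s)$.
\item Otherwise search, in a fixed order, for a position $l'$, a token
  $c'=(u';\vec s\,')\in p_{l'}$ and a probe $\vec t$ for $c'$ such that
  \[
  \Test_{u'}\bigl(a_{l'},\Patch(\vec s\,',d(\vec t))\bigr)=\False .
  \]
  When these are found, $\vec z_{l,c}=d(\vec t)$ if $(l,c)=(l',c')$,
  and $\vec z_{l,c}=d(\vec s)$ if not.
\end{itemize}
If the evaluation or the search diverges, all the $\vec z_{l,c}$ are
$\bot$. If the search succeeds, the false test it has found is one of
the conjuncts of the guard.

These equations and those for $d$ form a finite system of mutually
recursive programs. Only finitely many closed types are reachable from
$\sigma$ through paths and argument types. Paths, tokens and finite
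lists are coded by integers, and consistency is decidable. A tuple of
arguments is stored as a point of $\iota\To V$, where $V$ is the
product of the reachable types. An infinite list is read from an
oracle. Hence there is a finite program
\[
\mathsf U_\sigma:(\iota\To\iota)\To\sigma
\]
such that $\mathsf U_\sigma f=\Prog(L)$ whenever $f$ codes $L$. Let
$L|N$ be the list of tokens among the first $N$ entries of $L$.
Restricting $f$ to these entries makes $A_{N+1}$ undefined, so
\begin{equation}\label{eq:sup}
\Prog(L)=\bigsqcup_N\Prog(L|N),
\end{equation}
the sequence being increasing.

\begin{lem}\label{lem:patch}
In every frame:
\begin{enumerate}
\item Let $\vec a$ be total, $e_n=(q\Step i;\vec p)$ and
  $A_{n+1}=v\in\Nat$. If $i=v$ or $\vec a$ refutes $\vec p$, then
  $A_n=v$.
\item If $L$ is finite and consistent, and $r$ is total and forces
  every member of $L$, then $\Patch(L,r)\sim r$.
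\end{enumerate}
In particular $\Patch(s,d(t))\sim d(t)$ whenever $s\subseteq t$ and $t$
is finite and consistent.
\end{lem}
\begin{proof}
The final assertion follows from~(2) and Lemma~\ref{lem:dense}. We
prove (1) and~(2) together by induction on the height of the tokens.

(1) The final assertion is available for the lists $s$ occurring in the
guard. If $i=v$, the guard applies total points to total arguments. It
is therefore defined, and both branches give $v$. If $i\neq v$, each
test in the search is defined and equals
$\Test_{u'}(a_{l'},d(\vec t))$. Since $\vec a$ refutes $\vec p$, the
search succeeds. All conjuncts of the guard are then defined and one is
false, so $A_n=A_{n+1}=v$.

(2) By Corollary~\ref{cor:transfer} it suffices to prove
$r\preceq\Patch(L,r)$. Consider the identity together with the pairs
\[
\bigl(r\cdot q(\vec a),\ B(q,\vec a,r\cdot q(\vec a))\bigr)
\qquad\text{for $\vec a$ total and }\Test_q(r,\vec a)=\True .
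\]
We check the clauses of $\preceq$. At an arrow take $F=G$. Fixed points
and products are immediate. At a sum let $v$ be the tag of
$r\cdot q(\vec a)$, so that $A_n=v$ beyond the end of $L$. If
$e_n=(q\Step i;\vec p)$ with $i\neq v$, then
$\Test_{q\Step i}(r,\vec a)=\False$. As $r$ forces $e_n$, the tuple
$\vec a$ refutes $\vec p$. Downward induction using~(1) gives $A_1=v$.
\end{proof}

\subsection{The table of a point}
For any point $x$, put
\[
\Tab(x)=\{\text{tokens }(q;\vec p)\mid
\Test_q(x,\Prog(\vec p))=\True\}.
\]

\begin{lem}\label{lem:table}
Let $x$ be total in some frame.
\begin{enumerate}
\item The set $\Tab(x)$ is consistent, and $x$ refutes every list with
  a member that clashes with a member of $\Tab(x)$.
\item Let $q$ end with a tag step and have inhabited argument types,
  and let the $L_l$ be infinite consistent lists. If
  $\Test_q(x,\Prog(\vec L))=\True$, then $(q;\vec L|N)\in\Tab(x)$ for
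  all large $N$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $\Test_q(x,\Prog(\vec p))=\True$, where the argument types are
inhabited and the $p_l$ are finite and consistent. For finite
consistent $t_l\supseteq p_l$ we have
\[
\Prog(p_l)\sqsubseteq\Patch(p_l,d(t_l))\sim d(t_l).
\]
By monotonicity and totality of $x$, we get
$\Test_q(x,d(\vec t))=\True$. This has two consequences. First, $q$ is
live, since $x$ reaches a total point at each prefix. Second, $x$ fails
no probe for $(q;\vec p)$. The second consequence and
Lemma~\ref{lem:dense}(2) give~(1). The first, with~\eqref{eq:sup} and
continuity, gives~(2).
\end{proof}

\begin{lem}\label{lem:exit}
Let $L$ be consistent and $\vec a$ total. If $L$ contains a token
$(q\Step i;\vec p)$ with $p_l\subseteq\Tab(a_l)$ for all $l$, then
$A_1=i$ at $(q,\vec a,r)$, for every $r$.
\end{lem}
\begin{proof}
Let this token be $e_N$. Its guard is true when the $\vec z_{l,c}$ are
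replaced by $\bot$, so it is true by monotonicity. Thus $A_N=i$.
Suppose $n<N$ and $e_n=(q\Step j;\vec p\,')$ with $j\neq i$. Since
$e_n$ and $e_N$ do not clash, a member of some $p'_l$ clashes with a
member of $p_l$. By Lemma~\ref{lem:table}(1), $\vec a$ refutes
$\vec p\,'$. Downward induction using Lemma~\ref{lem:patch}(1) gives
$A_1=i$.
\end{proof}

The converse holds even for arguments which are not total.

\begin{lem}\label{lem:sound}
Let $L$ be finite, $r=\bot$ and $\vec a$ arbitrary. If
$A_n=v\in\Nat$, then $L$ contains a token $(q\Step v;\vec p)$ with
$p_l\subseteq\Tab(a_l)$ for all $l$.
\end{lem}
\begin{proof}
We use downward induction on $n$. Beyond the end of $L$ we have
$A_n=\bot$. If $A_{n+1}=v$, apply the induction hypothesis. Otherwise
$e_n=(q\Step v;\vec p)$ and its guard is true. A successful search
would supply a false conjunct, so either $A_{n+1}$ or the search
diverges. All the $\vec z_{l,c}$ are then $\bot$, and the guard says
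exactly that $p_l\subseteq\Tab(a_l)$.
\end{proof}

\section{Definability and independence of the model}
\label{sec:definability}

\begin{prop}\label{prop:main}
Let $x$ be total in one frame and let $L$ enumerate $\Tab(x)$. Then
$x\preceq\Prog(L)$, with $\Prog(L)$ taken in any frame.
\end{prop}
\begin{proof}
Consider all pairs
\[
\bigl(x\cdot q(\vec F),\ B(q,\vec G,\bot)\bigr)
\]
obtained as follows. The point $x$ is total in either of the two
frames, and $B$ is built from an enumeration of $\Tab(x)$. The $G_l$
are total in either frame, where $B$ is also evaluated. Each $F_l$ is
$\Prog(L_l)$ in the frame of $x$, for an enumeration $L_l$ of
$\Tab(G_l)$. Finally $\Test_q(x,\vec F)=\True$.

We check the clauses of $\preceq$. Fixed points and products are
immediate. At an arrow, given a total $G$, let $F$ be the program
reading an enumeration of $\Tab(G)$. The pair $(G,F)$ belongs to the
relation, with empty path, and so does the pair extended by $@$.

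At a sum, suppose $x\cdot q(\vec F)$ has tag $i$. Then
$\Test_{q\Step i}(x,\vec F)=\True$. By Lemma~\ref{lem:table},
$\Tab(x)$ is consistent and contains a token $(q\Step i;\vec p)$ with
$p_l\subseteq\Tab(G_l)$. By Lemma~\ref{lem:exit}, $B(q,\vec G,\bot)$
is $\In_iB(q\Step i,\vec G,\bot)$, as required.
\end{proof}

The proof does not assume that the $F_l$ are total. That fact, which at
simple types would be an induction hypothesis, now follows from the
transfer lemma.

\begin{thm}\label{th:definability}
Let $\sigma$ be a closed type. In every frame, each total point $x$ of
type $\sigma$ satisfies $x\sim\mathsf U_\sigma f$ for some
$f:\Nat\to\Nat$. If $x$ is a recursively enumerable total clique, then
$x$ is equivalent to a finite program.
\end{thm}
\begin{proof}
Let $f$ code an enumeration of $\Tab(x)$, and apply
Proposition~\ref{prop:main} and Corollary~\ref{cor:transfer} within one
frame. Finite programs denote recursively enumerable cliques,
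uniformly, and application is effective. So $\Tab(x)$ is recursively
enumerable if $x$ is. We can then take $f$ computable and replace the
oracle by a finite program.
\end{proof}

\begin{thm}\label{th:independence}
For any two frames, in the same model or in different models, $\preceq$
induces at each closed type a bijection between the equivalence classes
of total points. These bijections commute with application,
projections, unfolding, $\Tag$, and $\Out_i$ on points with tag $i$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:main}, each total $x$ has some $y$ in the
other frame with $x\preceq y$. By Corollary~\ref{cor:transfer}, $y$ is
total and its class depends only on that of $x$. This defines maps in
both directions. They are inverse, because $x\preceq y\preceq z$, with
$x$ and $z$ in the same frame, implies $x\sim z$.

For application, let $x\preceq y$ and $a\preceq G$, with $x$ and $a$
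total. Choose $F$ with $G\preceq F$ and $xF\preceq yG$. Then $a\sim F$,
so $xa\sim xF$, and the class of $xa$ is sent to that of $yG$. The
other operations are preserved by the clauses of $\preceq$.
\end{proof}

\section{Totality and productivity in coherence spaces}
\label{sec:coherence}

Theorem~\ref{th:independence}, applied to $\cP$ and $\cC$, shows that a
productive program can be \emph{rewritten} as one whose clique is
total. We now prove that no rewriting is needed. The difficulty is that
a program may call its argument on partial inputs, where equivalent
total cliques can behave differently. We need tables which remain
correct on such inputs.

\subsection{Satisfaction of tokens}
For an arbitrary clique $b$ define, by induction on height,
\[
b\models(q;\vec p)\iff\Test_q(b,\vec h)=\True
\text{ for all cliques $\vec h$ with }h_l\models p_l .
\]
Here a clique satisfies a list or a set when it satisfies every member.

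\begin{lem}\label{lem:clopen}
For each token $e$ there is a finite subset $Z$ of the web such that
the truth of $b\models e$ depends only on $b\cap Z$.
\end{lem}
\begin{proof}
Let $e=(q;\vec p)$. By induction, $h_l\models p_l$ depends only on
$h_l\cap Z_l$, for a finite $Z_l$. By monotonicity of the test, it
suffices to consider cliques $h_l\subseteq Z_l$, and there are finitely
many. For each such $\vec h$, the test is true if and only if, for
every tag step of $q$, the clique $b$ contains a point producing that
tag. Such a point is determined by the prefix, the tag and subcliques
of the $h_l$. So finitely many points of $b$ are involved.
\end{proof}

\begin{lem}\label{lem:definable}
If $a$ is denoted by a program, then $a\models\Tab(a)$.
\end{lem}
\begin{proof}
Define a logical relation $\lesssim$ on cliques. Arrows and products
have the same clauses as for $\sim$. At a sum, $a\lesssim b$ means
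$\Tag a\sqsubseteq\Tag b$ and $\Out_ia\lesssim\Out_ib$ for all $i$.
Both binders are read as greatest fixed points. For each $b$, the set
$\{a\mid a\lesssim b\}$ contains $\bot$ and is closed under directed
unions, since the clauses and intersections preserve this property. The
usual induction on programs, with fixed point induction for
$\mathsf{fix}$, gives $t\lesssim t$ for every closed program $t$. In
particular the tests preserve $\lesssim$.

We prove together, by induction on height:
\begin{enumerate}
\item[(i)] if $a\lesssim b$ and $e\in\Tab(a)$, then $b\models e$;
\item[(ii)] if $p$ is a finite consistent list and $b\models p$, then
  $\Prog(p)\lesssim b$.
\end{enumerate}
For~(i), let $e=(q;\vec p)$ and $\vec h\models\vec p$. By~(ii) at
smaller height, $\Prog(\vec p)\lesssim\vec h$. Since
$\Test_q(a,\Prog(\vec p))$ is true, so is $\Test_q(b,\vec h)$.

For~(ii), we show by fixed point induction on $B$ that
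\[
B(q,\vec a,\bot)\lesssim b\cdot q(\vec h)
\quad\text{whenever }\vec a\lesssim\vec h
\text{ and }\Test_q(b,\vec h)=\True .
\]
Only sums need an argument. If $A_1=i$, Lemma~\ref{lem:sound} gives a
member $(q\Step i;\vec s)$ of $p$ with $s_l\subseteq\Tab(a_l)$. By~(i)
at smaller height, $h_l\models s_l$. Since $b\models p$, we get
$\Test_{q\Step i}(b,\vec h)=\True$. So the tags agree and the induction
continues along $q\Step i$.

The lemma is~(i) applied to $a\lesssim a$.
\end{proof}

Put $\Tab^*(x)=\{e\in\Tab(x)\mid x\models e\}$. For $G$ total in $\cP$
and any clique $F$, write $G\lhd F$ if
\[
F\models\Tab(G)\qquad\text{or}\qquad
F=\Prog(L)\text{ for an enumeration $L$ of }\Tab(G).
\]
By Lemma~\ref{lem:definable}, $G\lhd G$.

\begin{lem}\label{lem:compact}
Let $x$ be total in $\cC$, let $\vec G$ be total in $\cP$, and let $q$
end with a tag step. Suppose $\Test_q(x,\vec F)=\True$ whenever
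$\vec G\lhd\vec F$. Then $\Tab^*(x)$ contains a token $(q;\vec p)$ with
$p_l\subseteq\Tab(G_l)$.
\end{lem}
\begin{proof}
Let $L_l$ enumerate $\Tab(G_l)$. By Lemma~\ref{lem:table}(2),
$(q;\vec L|N)\in\Tab(x)$ for all large $N$.

The cliques of a coherence space form a closed subset of the Cantor
space of all subsets of its web. By Lemma~\ref{lem:clopen}, the sets
$K_N=\{\vec F\mid\vec F\models\vec L|N\}$ form a decreasing sequence of
compact sets. The set $O=\{\vec F\mid\Test_q(x,\vec F)=\True\}$ is open
by continuity, and it contains $\bigcap_NK_N$ by hypothesis. Hence
$K_N\subseteq O$ for all large $N$. This says that
$x\models(q;\vec L|N)$.
\end{proof}

\subsection{The characterisation}
\begin{thm}\label{th:productive}
Let $t,t'$ be closed programs of the same type. Then $t\approx t'$ if
and only if $\Sem t\sim\Sem{t'}$ in $\cC$. In particular, a program is
productive if and only if its clique is total.
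\end{thm}
\begin{proof}
Let $R$ consist of the following three kinds of related pairs.
\begin{enumerate}
\item[(a)] $(a,a')$ in $\cP$ is related to $(b,b')$ in $\cC$, if
  $a\sim a'$, $a\lhd b$ and $a'\lhd b'$.
\item[(b)] $(a,a')$ in $\cC$ is related to $(a,a')$ in $\cP$, if both
  cliques are denoted by programs.
\item[(c)] $(x,x')$ in $\cC$ is related to $(\Prog(L),\Prog(L'))$ in
  $\cP$, if $x\sim x'$ and $L,L'$ enumerate $\Tab^*(x),\Tab^*(x')$.
\end{enumerate}
We show that $R$ is a simulation. In each case we are given a critical
stack for the second pair, with arguments $\vec G\sim\vec G'$ in its
frame.

(a) Choose $F_l,F'_l$ related to $G_l,G'_l$ by~(c). We use
Remark~\ref{rem:check}. Let $q$ be a prefix of the path and suppose
$\Test_{q\Step i}(a,\vec F)=\True$. By Lemma~\ref{lem:table}(2),
$\Tab(a)$ contains a token $(q\Step i;\vec p)$ with
$p_l\subseteq\Tab^*(G_l)$. If $b\models\Tab(a)$, then
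$\Test_{q\Step i}(b,\vec G)=\True$ because $\vec G\models\vec p$. If
$b$ reads an enumeration of $\Tab(a)$, the same conclusion follows from
Lemma~\ref{lem:exit}, since $b$ follows $q$. The argument for $a',b'$
is identical.

(b) Use the same stack. Its arguments are related to themselves by~(a),
since $G\lhd G$.

(c) Call a \emph{choice} any arguments $\vec F,\vec F'$ for the given
path with $\vec G\lhd\vec F$ and $\vec G'\lhd\vec F'$. Choices exist,
and they are related to $\vec G,\vec G'$ by~(a). If $(x,x')$ blocks on
a prefix under some choice, we are done. Assume that it never does. We
show by induction that it follows every finite prefix under every
choice.

Suppose this holds for a prefix $q$ ending at a sum. Under each choice
the two tags reached are the same integer. The first depends only on
$\vec F$, the second only on $\vec F'$, and these tuples vary
independently. So there is one tag $i$ for all choices. By
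Lemma~\ref{lem:compact}, $L$ contains a token $(q\Step i;\vec p)$ with
$p_l\subseteq\Tab(G_l)$, and similarly for $L'$ and $\vec G'$. By
Lemma~\ref{lem:exit}, both $\Prog(L)$ and $\Prog(L')$ reach the tag $i$
after $q$. Hence the given stack does not end at $q$, and its next step
is $\Step i$. This completes the induction. It also shows that the
stack is infinite, so any choice makes it critical for $(x,x')$.

Now apply Lemma~\ref{lem:transfer}. By~(a), definable cliques related
in $\cP$ are related in $\cC$. By~(b), the converse holds. The theorem
follows from~\eqref{eq:op}.
\end{proof}

\section{Examples and other models}\label{sec:examples}

\subsection{Some types}
The theorems apply to all types of G\"odel's System~T, to lazy integers
$\mu\zeta\,(\top+\zeta)$ and to Brouwer ordinals
$\mu\zeta\,(\top+\zeta+(\iota\To\zeta))$. They apply to nested types
such as $\nu\xi\,\mu\zeta\,(\xi+\zeta)$, the binary streams with
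infinitely many left tags. They also apply to types of infinite level
such as $\mu\zeta\,(\top+((\zeta\To\iota)\To\iota))$, and to all
function spaces over these. Types without total points may occur
anywhere.

\subsection{Why extensionality is needed}\label{sec:unary}
Let $\Bool=\top+\top$ and consider
\[
k=\lambda b.\True,\qquad
k'=\lambda b.\,\text{if $b$ then $\True$ else $\True$}.
\]
The familiar strictness test is the clique of
$(\Bool\To\Bool)\To\Bool$ given by
\[
\chi=\{(\{(\emptyset,v)\},\True),\ (\{(\{\True\},v)\},\False)
\mid v\in\{\True,\False\}\}.
\]
It is total in the unary sense of~\cite{EJ}, because every total
function has a value at $\True$ and so contains a point $(\emptyset,v)$
or $(\{\True\},v)$. We have $\chi k=\True$ and $\chi k'=\False$. No
program takes these two values, since $k'\lesssim k$ in the relation of
Lemma~\ref{lem:definable}. Furthermore the program
\[
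\lambda\Phi.\,\text{if $\Phi k=\Phi k'$ then $0$ else
$\mathsf{fix}(\lambda n.n)$}
\]
is productive, because $k\approx k'$, but it sends $\chi$ to the empty
clique. So unary totality admits total cliques which no program
implements, and it rejects some productive programs.

\subsection{Scott domains}
In Scott domains no such adjustment is needed. Let $T_\sigma$ be the
usual unary totality, defined by the unary forms of the clauses for
$\sim$. As Longo and Moggi observed for simple types~\cite{LM},
\[
x\sim_\sigma y\iff x\sqcap y\in T_\sigma .
\]
The proof is by induction on types, with variables ranging over upward
closed sets. The arrow case follows from monotonicity and
$(f\sqcap g)a=fa\sqcap ga$. Sums and products are immediate, and
inverse image under $\sqcap$ commutes with unions and intersections of
approximants. In particular $T_\sigma=\{x\mid x\sim x\}$. A computable
element has a recursively enumerable table, so the proof of
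Theorem~\ref{th:definability} gives the Cook--Berger statement in its
original form, now for all our types.

\begin{cor}
At every closed type, each computable total element of the Scott model
is equivalent to a total element denoted by a finite program.
\end{cor}

\section{Conclusion}
On the functional part of $\MULL$, extensional totality in coherence
spaces is exactly productivity. It contains nothing that cannot be
programmed, and it describes a hierarchy of total objects independent
of the model. The fixed points are handled by the transfer lemma, and
coherence spaces enter only through the compactness of their sets of
cliques.

Our programs inspect their arguments repeatedly, so the method does not
apply as it stands to linear function spaces. Finding a semantic
characterisation of productivity for all formulas of $\MULL$ remains a
separate problem.

\end{document}
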